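\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem{setup}[theorem]{}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Numerical symmetry groups of maximal rank]{Projective varieties with numerical symmetry groups of maximal rank}
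\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a normal projective variety of dimension $n \ge 3$. Let $G$ be a solvable group of linear transformations of divisor classes which preserves integrality, nefness and volume, and has the maximal rank $n-1$. We do not assume that $G$ acts on $X$. For the sum $A$ of the nef eigenvectors of $G$ we show that $K_X . A^{n-1} \ge 0$, with equality exactly when $A$ defines a birational morphism onto a cyclic quotient of an abelian variety $T$ by an action free outside a finite set. In that case the action of $G$ on the rational span of these eigenvectors is virtually induced by automorphisms of $T$. For automorphism groups the equality is automatic, and we recover a theorem of D.-Q. Zhang. We also characterize torus quotients by a single nef class defined over a totally real field.
\end{abstract}

\maketitle

\section{Introduction}

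All varieties are defined over $\C$. For a normal projective variety $X$ of dimension $n$, put $N^1(X) := \NS(X) \otimes \R$.

Let $G$ be a solvable group of automorphisms of a lattice. Assume that $G$ is {\it Z-connected}, i.e., that its Zariski closure is connected; this always holds for a subgroup of finite index. Then $G$ is triangularizable over $\C$. The homomorphisms $\log |\chi| : G \to \R$, where $\chi$ runs over the diagonal characters, are the {\it weights} of $G$. The dimension of their real span is the {\it rank} $r(G)$. Their common kernel $N(G)$ consists of the elements of spectral radius one, and $G/N(G) \cong \Z^{\oplus r(G)}$. For $G \le \Aut(X)$ these notions refer to the action on $N^1(X)$, and $N(G)$ is the subgroup of null entropy elements.

Dinh and Sibony \cite{DS} proved that $r(G) \le n-1$ for commutative $G \le \Aut(X)$, and Zhang \cite{Z09} extended this to solvable groups. On the extremal case, Zhang obtained:

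\begin{theorem}[cf. {\cite[Theorem 1.2]{Z14}}]\label{ThZ}
Let $n \ge 3$, and let $G \le \Aut(X)$ act on $N^1(X)$ as a solvable Z-connected group of rank $n-1$. Suppose that:
\begin{itemize}
\item[(i)] the singularities of $X$ are canonical and of quotient type;
\item[(ii)] $K_X$ is nef;
\item[(iii)] every birational morphism from $X$ onto a projective variety with isolated canonical singularities, equivariant for a finite-index subgroup of $G$, is an isomorphism;
\item[(iv)] the characters of $G$ satisfy Hypothesis {\rm (C)} of \cite{Z14}.
\end{itemize}
Then:
\begin{itemize}
\item[(1)] Either $N(G)$ is finite, or $X$ is an abelian variety and the translations in $N(G)$ are Zariski-dense and of finite index in $N(G)$. In particular, $G \, | \, N^1(X)$ is virtually $\Z^{\oplus n-1}$.
\item[(2)] $X \cong T/F$, where $T$ is an abelian variety and the finite group $F$ acts freely outside a finite set. A finite-index subgroup of $G$ lifts to $T$.
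\end{itemize}
\end{theorem}

Later, Dinh, Hu and Zhang \cite{DHZ} proved that $N(G)$ is finite on every compact K\"ahler manifold other than a torus when the rank is maximal. Together with \cite{Z16}, this gives a birational form of (2) for projective manifolds which are not rationally connected. These results address the classification problem of Dinh and Sibony (cf. \cite[Problem 1.5]{Di}). Their proofs rest on the action of $G$ on $X$, which makes Chern classes invariant and contractions and fibrations equivariant.

We show that the action on $X$ is not needed. Let $W \subseteq N^1(X)$ be a rational subspace spanned by nef classes, one of which is big. A {\it numerical symmetry} is an element of $\GL(W)$ which preserves the lattice of integral classes, the cone of nef classes, and the function $L \mapsto L^n$. Automorphisms give examples, with $W = N^1(X)$. A solvable Z-connected group of numerical symmetries still has rank at most $n-1$ (Lemma \ref{eigen}).

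\begin{theorem}\label{ThA}
Let $X$ be a normal projective variety of dimension $n \ge 3$, and $G$ a solvable Z-connected group of numerical symmetries with $r(G) = n-1$. Then $G$ has nef common eigenvectors $\alpha_1, \dots, \alpha_n$ whose sum $A$ is big, and
$$K_X . A^{n-1} \ge 0 .$$
Equality holds if $G$ preserves the function $L \mapsto K_X . L^{n-1}$. Whenever equality holds, we have:
\begin{itemize}
\item[(1)]
There is a birational morphism $\pi : X \to T/F$ such that $A$ is the pullback of an ample class. Here $T$ is an abelian variety and $F$ is a finite cyclic group acting freely outside a finite set.
\item[(2)]
The smallest rational subspace $W'$ containing all $\alpha_i$ lies in $\pi^* N^1(T/F)$. The group $G \, | \, W'$ has a finite-index subgroup $\Z^{\oplus n-1}$ whose elements are induced by automorphisms of $T$ commuting with $F$.
\end{itemize}
Conversely, {\rm (1)} implies the equality.
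\end{theorem}

Thus the existence of automorphisms has become a conclusion; assertion (2) is of Torelli type. Theorem \ref{ThZ} is recovered as follows. Rationally connected $X$ are allowed.

\begin{corollary}\label{CorA}
Let $X$ and $G$ be as in Theorem $\ref{ThZ}$, but assume none of {\rm (i)--(iv)}. Then Theorem $\ref{ThZ}(1)$ holds. Moreover, there is a $G$-equivariant birational morphism $\pi : X \to T/F$, isomorphic over the complement of a finite set, whose target satisfies Theorem $\ref{ThZ}(2)$ with $F$ cyclic. Under {\rm (i)--(iii)}, $\pi$ is an isomorphism.
\end{corollary}

Theorem \ref{ThB} below treats groups of smaller rank. It has the following consequence, in which no group appears.

\begin{theorem}\label{ThC}
Let $X$ be a normal projective variety of dimension $n$, let $k$ be a totally real number field of degree $m \ge 3$, and let $\alpha \in \NS(X) \otimes k$. Suppose that the $m$ conjugates of $\alpha$ in $N^1(X)$ are nef of numerical dimension $n/m$, and that their sum $A$ is big. Then $K_X . A^{n-1} \ge 0$. Equality holds if and only if $A$ is the pullback of an ample class under a birational morphism $X \to T/F$, where $T$ is an abelian variety and the finite group $F$ acts freely in codimension two.
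\end{theorem}

As in \cite{Z14}, the proofs aim at the vanishing of Chern classes against $A$, and end with a numerical characterization of torus quotients (cf. \cite{SW}, \cite{CGG}). The {\it first key step} replaces the invariance of $c_2(X)$, which has no meaning here, by a boundedness statement in the spirit of Koll\'ar and Matsusaka \cite{KoM} (Lemmas \ref{bound} and \ref{chern}). This does not yet show that $A$ can be contracted, or that the contraction is klt. The {\it second key step} constructs a cover of $X$ with positive irregularity from a limit of Hermite--Einstein metrics (Proposition \ref{cover}). Such metrics for nef and big classes are studied in general by Jinnouchi \cite{Ji}; we prove directly the case we need. The {\it third key step} shows that the Albanese fibres of this cover inherit the numerical symmetries (Lemma \ref{fibre}), so that we can use induction on the dimension.

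\begin{remark}
Let $T$ be an $n$-dimensional abelian variety with multiplication by the integers of a totally real field of degree $n$, and let $G$ be the group of totally positive units.
\begin{itemize}
\item[(1)]
Let $X$ be the blowup of $T$ at two very general points. Then $\Aut(X)$ is finite. Let $G$ act on $N^1(X)$ by fixing the two exceptional classes. This action preserves $K_X$, the volume and the nef cone, because all very general pairs of points give the same nef cone. So Theorem \ref{ThA} applies, with $W = N^1(X)$.
\item[(2)]
A smooth double cover of $T$ branched along an ample divisor, with $W$ pulled back from $T$, gives a strict inequality.
\item[(3)]
The product of $T$ with a curve of genus two shows that the rank $\dim X - 1$ cannot be lowered without a further hypothesis. K3 surfaces of Picard number two with infinite automorphism group show that $n \ge 3$ and $m \ge 3$ are needed.
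\end{itemize}
\end{remark}

Our method depends on line bundles, and so leaves open:

\begin{question}
Does Theorem $\ref{ThA}$ have an analogue for a non-algebraic compact K\"ahler manifold $X$ and a group of Hodge automorphisms of $H^2(X, \Z)$ preserving the K\"ahler cone and the volume?
\end{question}

\section{Proof of Theorems}

All results of the introduction will be deduced from Theorem \ref{ThB}. For the induction we need a slightly wider setting.

A {\it numerical action} of a group $G$ on $X$ consists of a linear action of $G$ on a lattice $\Lambda$, a homomorphism $\Lambda \to \operatorname{Pic}(X)$, and a non-empty $G$-stable open convex cone $C \subseteq W := \Lambda \otimes \R$. We require that $C$ maps to nef and big classes, and that $(gL)^n = L^n$ for all $g \in G$ and $L \in W$. The map $W \to N^1(X)$ need not be injective, but we denote an element and its image by the same letter. Put $\LL := \Lambda \cap C$; it is Zariski-dense in $W$. An {\it eigenvector} will mean an element $\alpha \ne 0$ of $\overline{C}$ with $g\alpha = \chi(g) \alpha$ for a character $\chi : G \to \R_{>0}$.

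\begin{theorem}\label{ThB}
Let a group $G$ act numerically on a normal projective variety $X$ of dimension $n \ge 1$. Let $\alpha_1, \dots, \alpha_m$ be eigenvectors with distinct characters $\chi_1, \dots, \chi_m$, such that $A := \sum \alpha_i$ is big. Assume one of the following:
\begin{itemize}
\item[(a)] $\chi_i \chi_j \ne 1$ for all $i \le j$;
\item[(b)] $m \ge 3$, and no $\alpha_i$ lies in a proper rational subspace of $W$ $($this last condition holds if $\Lambda \otimes \Q$ is irreducible$)$.
\end{itemize}
Then $K_X . A^{n-1} \ge 0$. Equality holds if and only if $A$ is the pullback of an ample class under a birational morphism $X \to T/F$, where $T$ is an abelian variety and the finite group $F$ acts freely in codimension two.
\end{theorem}

\begin{setup}{\bf Conventions}\label{conv}

We follow \cite{KM} for singularities and the minimal model program (MMP). A product $\Theta$ of $k \le n$ nef classes is {\it null} if $\Theta . H^{n-k} = 0$ for an ample class $H$. In that case $\Theta$ has degree zero on every $k$-cycle. Otherwise its product with any $n-k$ nef and big classes is positive. We use the Hodge index theorem in this form: if $q(x, y) = x . y . \Theta$ with $\Theta$ a product of $n-2$ nef classes, and $q(h,h) > 0$, $q(x,h) = 0$, $q(x,x) \ge 0$, then $x \in \ker q$.

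A numerical action pulls back under generically finite surjective morphisms. Under birational morphisms $K_X . A^{n-1}$ does not change, and the conclusion of Theorem \ref{ThB} descends by the rigidity lemma. So we may replace $X$ by any smooth birational model on which $\Lambda$ is defined.

Let $X$ be smooth. The augmented base locus $\mathbf{B}_+(A)$ is a proper closed subset, and its irreducible components $Z$ satisfy $A^{\dim Z} . Z = 0$ (cf. \cite{ELMNP}). For a divisor $P$ and a coherent sheaf $E$ put $\deg P := P . A^{n-1}$ and $\deg E := c_1(E) . A^{n-1}$. There is an ample class $\kappa$ such that
\begin{equation}\label{deg}
\deg P \ge P . \kappa^{n-1} > 0 \quad \text{for every prime divisor } P \not\subseteq \mathbf{B}_+(A).
\end{equation}
Stability of sheaves refers to $\deg$ unless stated otherwise.
\end{setup}

The first lemma adapts \cite[Lemme 4.4]{DS} to numerical actions.

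\begin{lemma}\label{mono}
Let $\alpha_1, \dots, \alpha_m$ be non-null eigenvectors with distinct characters. Then $m \le n$, the product $\alpha_1 \cdots \alpha_m$ is non-null, and at most one monomial of degree $n$ in the $\alpha_i$ is non-null.
\end{lemma}

\begin{proof}
Let $\Theta$ be a monomial of degree $k \le n-2$, and let $i \ne j$. We first show:
$$(*) \qquad \text{if $\Theta \alpha_i$ and $\Theta \alpha_j$ are non-null, then so is $\Theta \alpha_i \alpha_j$.}$$
Suppose not. For $y_1, \dots, y_{n-1-k} \in C$, let $c > 0$ be the ratio of $\Theta \alpha_i \prod y_l$ to $\Theta \alpha_j \prod y_l$, and let $q$ be the form defined by $\Theta y_2 \cdots y_{n-1-k}$. Then $x = \alpha_i - c\alpha_j$ satisfies $q(x, y_1) = 0$ and $q(x,x) \ge 0$, so $x \in \ker q$. Hence $c$ is independent of $y_1$, and by symmetry it is constant. But replacing each $y_l$ by $g y_l$ multiplies $c$ by $\chi_j(g)/\chi_i(g)$. This proves $(*)$.

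By $(*)$ and induction, every product of at most $n$ distinct $\alpha_i$ is non-null. Next suppose that $\alpha^a \ne \alpha^b$ are non-null monomials of degree $n$, with greatest common divisor $\Theta$. Write $\alpha^b = \Theta \alpha_{j_1} \cdots \alpha_{j_s}$ and choose $i$ with $a_i > b_i$; then $i \ne j_t$ for all $t$. By $(*)$, applied repeatedly, $\Theta \alpha_{j_1} \cdots \alpha_{j_{s-1}} \alpha_i$ is non-null. Non-null monomials of degree $n$ have trivial character, so $\chi_i = \chi_{j_s}$, a contradiction. These two facts also give $m \le n$.
\end{proof}

{\it From here to the end of $\ref{PfB}$ we keep the hypotheses of Theorem $\ref{ThB}$, with $X$ smooth.}

In case (b), every $\alpha_i$ is non-null and $\chi_i \ne 1$, since the kernel of $W \to N^1(X)$ and the fixed space $W^G$ are proper rational subspaces. In case (a), no monomial of degree one or two has trivial character. So in both cases $n \ge 3$ and all $\chi_i \ne 1$.

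Put $m_0 := 2n^2 + 1$. By Ein, K\"uchle and Lazarsfeld \cite{EKL}, for every nef and big line bundle $L$ and every integer $t \ge m_0$, the system $|K_X + tL|$ defines a birational map onto its image.

\begin{lemma}\label{ss}
\begin{itemize}
\item[(1)] $\deg K_X \ge 0$, with equality if $G$ preserves the function $L \mapsto K_X . L^{n-1}$.
\item[(2)] If $\deg K_X = 0$, then every $\Omega_X^p$ is semistable of degree zero.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\gamma$ be a non-null monomial of degree $n-1$ in the $\alpha_i$. Then $\gamma . \alpha_i > 0$ for some $i$, so $\gamma$ has character $\chi_i^{-1} \ne 1$. For $L \in \LL$ we get $gL . \gamma = \chi_i(g) \, L . \gamma$, and hence $\inf_{L \in \LL} L . \gamma = 0$. As $M := K_X + m_0 L$ is effective, $K_X . \gamma \ge 0$. If $G$ preserves $L \mapsto K_X . L^{n-1}$, then $K_X . \gamma = \chi_i(g) K_X . \gamma$ for all $g$, so it vanishes. This gives (1).

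If $\deg K_X = 0$, then $K_X . \gamma = 0$ for all such $\gamma$. The sections $s \, ds' - s' ds$, with $s, s' \in H^0(X, M)$, generically generate $\Omega_X^1(2M)$. So for a torsion-free quotient $Q$ of $\Omega_X^p$ of rank $r$, the class $c_1(Q) + 2prM$ is effective. Letting $L . \gamma$ tend to zero, we get $c_1(Q) . \gamma \ge 0$. Thus $\deg Q \ge 0$.
\end{proof}

The ``if'' part of Theorem \ref{ThB} is clear, since $K_{T/F} \sim_{\Q} 0$. {\it Until the end of $\ref{PfB}$ we also assume that $\deg K_X = 0$.}

\begin{lemma}\label{bound}
After a change of the smooth model $X$, there is a birational morphism $X \to Y$ onto a terminal variety, isomorphic over the smooth locus of $Y$, such that the action is pulled back from $Y$ and $K_Y + m_0L$ is nef for all $L \in \LL$. Put $m_1 := m_0 + n$ and $v(L) := (K_Y + m_1L)^n$. There is a constant $c(n)$ such that, for all $L \in \LL$ and all $A' = \sum s_i \alpha_i$ with $s_i > 0$,
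\begin{equation}\label{est}
|K_X^2 . L^{n-2}| + |c_2(X) . L^{n-2}| \le c(n) \, v(L), \qquad
v(L) \le \frac{(m_1 \, L . A'^{\,n-1})^n}{(A'^{\,n})^{n-1}} .
\end{equation}
\end{lemma}

\begin{proof}
Fix $L_0 \in \LL$. The class $m_0L_0$ is represented by a big klt boundary, so by \cite{BCHM} a $(K_X + m_0L_0)$-MMP with scaling terminates in a minimal model $Y$. Inductively, $L_0$ is nef and Cartier at each step. So the contracted ray is $K$-negative, and is spanned by a curve $\ell$ with $-K . \ell \le 2n$ (cf. \cite[Theorem 3.7]{KM}). Thus $L_0 . \ell = 0$. Since $C$ is open and consists of nef classes, $W . \ell = 0$, and $\Lambda$ descends to the next model by loc. cit. All steps are $K$-negative, so $Y$ is terminal. For $L \in \LL$, a $(K_Y + m_0L)$-negative extremal ray would likewise be $W$-trivial, hence $(K_Y + m_0L_0)$-negative. So $N := K_Y + m_0L$ is nef. Now let $X$ be a resolution of $Y$ as in the statement.

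The polynomial $p(t) := \chi(X, K_X + tL)$ equals $h^0(X, K_X + tL)$ for integers $t \ge 1$, by Kawamata--Viehweg vanishing. For $m_0 \le t \le m_1$, the image of $|K_X + tL|$ is a non-degenerate $n$-fold of degree at most $(K_Y + tL)^n$. Hence $0 \le p(t) \le v(L) + n$. As $v(L) \ge L^n \ge 1$, interpolation at these $n+1$ values bounds all coefficients of $p$ by a constant times $v(L)$. By Riemann--Roch, the coefficient of $t^{n-2}$ is $(K_X^2 + c_2(X)) . L^{n-2}/(12 \, (n-2)!)$.

Since $Y$ is smooth in codimension two, $K_X^2 . L^{n-2} = (N - m_0L)^2 . L^{n-2}$. Also $0 \le N^j . L^{n-j} \le (N + nL)^n = v(L)$ for all $j$. The first inequality follows. The second is the Khovanskii--Teissier inequality for the nef classes $K_Y + m_1L$ and $A'$, because $K_Y . A'^{\,n-1} = 0$ by the proof of Lemma \ref{ss}.
\end{proof}

Applying \eqref{est} to $gL$ and $A' = gA$, we obtain
\begin{equation}\label{orbit}
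\sup_{g \in G} \, v(gL) < \infty \quad \text{for every } L \in \LL .
\end{equation}

\begin{lemma}\label{chern}
On the model of Lemma $\ref{bound}$, $K_X^2 . A^{n-2} = c_2(X) . A^{n-2} = 0$.
\end{lemma}

\begin{proof}
Let $\xi$ be $K_X^2$ or $c_2(X)$, and let $\Theta$ be a non-null monomial of degree $n-2$. We show that $\xi . \Theta = 0$. Choose $i, j$ with $\Theta \alpha_i \alpha_j > 0$.

(a) By \eqref{est} and \eqref{orbit}, the polynomials $x \mapsto \xi . (gx)^{n-2}$, $g \in G$, are bounded at each point of the Zariski-dense set $\LL$. So their coefficients are bounded. In particular, $(\chi_i\chi_j)(g)^{-1} \, \xi . \Theta$ is bounded on $G$, whence $\xi . \Theta = 0$.

(b) Choose $l \ne i, j$, and let $\nu$ be the exponent of $\alpha := \alpha_l$ in $\Theta$. By Lemma \ref{mono}, $\Theta\alpha_i\alpha_j$ is the only non-null monomial of degree $n$. So $\alpha^{\nu}$ is non-null and $\alpha^{\nu+1}$ is null. Fix $x \in C$ and $\delta > 0$. By Kronecker's theorem, there are real numbers $t_k \to \infty$ and points $x_k \to x$ with $L_k := t_k \alpha + \delta x_k \in \LL$. Apply \eqref{est} to $L_k$ and $A' = t_k\alpha + \delta A$, divide by $t_k^{\nu}$, and let $k \to \infty$. Both $L_k . A'^{\,n-1}/t_k^{\nu}$ and $A'^{\,n}/t_k^{\nu}$ tend to positive constants times $\delta^{n-\nu}$. Thus
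$$\delta^{n-2-\nu} \, |\xi . \alpha^{\nu} . x^{n-2-\nu}| \le c \, \delta^{n-\nu}$$
with $c$ independent of $\delta$. Hence $\xi . \alpha^{\nu} . x^{n-2-\nu} = 0$ for all $x \in C$, and so for all $x \in W$. By polarization, $\xi . \Theta = 0$.
\end{proof}

\begin{lemma}\label{bog}
Let $E$ be a torsion-free sheaf of degree zero on any smooth model $X$.
\begin{itemize}
\item[(1)] If $E$ is stable and $\kappa$ is ample, then $E$ is stable with respect to $A_{\eps} := A + \eps\kappa$ for all small $\eps > 0$.
\item[(2)] If $E$ is semistable, then $\ch_2(E) . A^{n-2} \le 0$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Embed $E$ in a direct sum of copies of a line bundle $H$. For $E' \subset E$ of rank $r$, with $0 < r < \operatorname{rk} E$, the class $rH - c_1(E')$ is that of an effective integral divisor. By \eqref{deg}, the degrees of such divisors form a locally finite subset of $[0, \infty)$. So $\deg E' \le -\delta$ for some $\delta > 0$ independent of $E'$. The same effectivity gives
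$$c_1(E') . A_{\eps}^{n-1} \le \deg E' + rH . (A_{\eps}^{n-1} - A^{n-1}) \le -\delta + O(\eps),$$
uniformly in $E'$, whereas $c_1(E) . A_{\eps}^{n-1} = O(\eps)$.

(2) Using a Jordan--H\"older filtration, we may assume $E$ stable. We may also assume $E$ reflexive, since $\ch_2(E^{**}) - \ch_2(E)$ is effective. By (1), the Bogomolov inequality (cf. \cite{BS}) holds with respect to $A_{\eps}$. In the limit it reads $2\operatorname{rk}(E) \ch_2(E) . A^{n-2} \le c_1(E)^2 . A^{n-2}$. The right side is non-positive by the Hodge index theorem.
\end{proof}

We call a smooth model {\it good} if $A \equiv \kappa + B$, where $\kappa$ is an ample class, $B = \sum b_jD_j$ with all $b_j > 0$, the divisor $D := \sum D_j$ has simple normal crossings, and $A^{n-2} . \kappa . D_j = 0$ for all $j$. The last condition says that $A^{n-2}$ has degree zero on every $(n-2)$-cycle in $D$. We put $U := X \setminus D$. On a good model, there is a very ample divisor $H$ with
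\begin{equation}\label{neg}
B . D_j . H^{n-2} < 0, \qquad B^2 . D_j . H^{n-3} > 0 \qquad \text{for all } j.
\end{equation}
Indeed, let $\nu \le n-3$ be the numerical dimension of $A|_{D_j}$, and let $e \in \{1, 2\}$. In $(\kappa - A)^e . D_j . (A + \eps\kappa)^{n-1-e}$, the term with $\kappa^e$ is positive of order $\eps^{n-1-e-\nu}$, while the others are $O(\eps^{n-e-\nu})$. So a multiple of a rational class close to $A + \eps\kappa$ will do, for small $\eps$. The first inequality in \eqref{neg} implies that the matrix $(D_i . D_j . H^{n-2})$ is negative definite.

\begin{lemma}\label{good}
There is a good model $X$ with $c_2(X) . A^{n-2} = 0$, carrying a stable vector bundle $E$ with $\deg E = \ch_2(E) . A^{n-2} = 0$ and a nonzero map $\iota : E \to \Omega_X^1$.
\end{lemma}

\begin{proof}
Start from the model of Lemma \ref{bound}, where $\ch_2(\Omega_X^1) . A^{n-2} = 0$ by Lemma \ref{chern}. By Lemmas \ref{ss} and \ref{bog}(2), all Jordan--H\"older factors of $\Omega_X^1$ satisfy $\ch_2 . A^{n-2} = 0$. Let $E_0 \subseteq \Omega_X^1$ be the first one. It is reflexive, so it is locally free outside a closed set $\Sigma$ of codimension at least three.

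Let $P$ be a prime divisor of degree zero. Let $\mathcal{K}$ and $\mathcal{Q}$ be the kernel and the cokernel of the natural map $T_X \to \OO_P(P)$. Then $\mathcal{K}$ is semistable of degree zero. The sheaf $\mathcal{Q}$ is supported on the singular locus of $P$, so $\ch_2(\mathcal{Q})$ is effective. From
$$\ch_2(\mathcal{K}) = \ch_2(T_X) - \tfrac12 P^2 + \ch_2(\mathcal{Q})$$
and Lemma \ref{bog}(2) we get $P^2 . A^{n-2} \ge 0$. The Hodge index theorem gives $P . H . A^{n-2} = 0$ for ample $H$. Therefore $A^{n-2}$ has degree zero on every $(n-2)$-cycle in $Z := \mathbf{B}_+(A) \cup \Sigma$.

Choose a small ample class $\kappa_0$ such that $A - \kappa_0$ is the class of a $\Q$-divisor with stable base locus $\mathbf{B}_+(A)$. Let $\mu$ be a log resolution of the base ideal of a sufficiently divisible multiple, isomorphic outside $Z$, such that $E := \mu^*E_0/\text{torsion}$ is locally free. Then $\mu^*A$ is the sum of $\mu^*\kappa_0$, a semiample class and a fixed divisor. We subtract from $\mu^*\kappa_0$ a small effective exceptional divisor to make it ample, and add this divisor to the fixed part. The result is a good model, with $D$ lying over $Z$ and containing the exceptional locus.

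The class $c_2$ changes only by a cycle in $D$. Since $E = \mu^*E_0$ away from $\mu^{-1}(\Sigma)$, we have $\mu_* \ch_i(E) = \ch_i(E_0)$ for $i \le 2$. Finally, corresponding subsheaves of $E$ and $E_0$ have the same degree, so $E$ is stable.
\end{proof}

We fix this model. We write $\kappa$ also for a K\"ahler form in its class. Choose a smooth form $\theta$ in the class $A$ and a function $\psi = \sum b_j \log |s_j|^2$, with $s_j$ the canonical section of $\OO(D_j)$, such that $\theta + dd^c\psi = \kappa$ on $U$.

\begin{lemma}\label{flat}
There are a unitary flat bundle $E_{\infty}$ on $U$ and a nonzero holomorphic map $\iota_{\infty} : E_{\infty} \to \Omega_U^1$ with $\log|\iota_{\infty}|^2 \le c - c'\psi$ for some constants $c, c' > 0$.
\end{lemma}

\begin{proof}
Choose an open neighbourhood $V \ne X$ of $D$ and a smooth volume form $\mu$ of mass one such that $(A + \kappa)^n \mu \le 2^{-n}\kappa^n$ on $V$. For $0 < \eps \le 1$, Yau's theorem gives K\"ahler forms
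$$\omega_{\eps} = \theta + \eps\kappa + dd^c\varphi_{\eps}, \qquad \omega_{\eps}^n = (A + \eps\kappa)^n \, \mu, \qquad \sup \varphi_{\eps} = 0 .$$
On compact subsets of $U$, the $\varphi_{\eps}$ are bounded in every $C^k$-norm, because $U$ lies in the ample locus of $A$ (cf. \cite[Theorem 5.1 and its proof]{BEGZ}). Along a sequence $\eps \to 0$, the $\omega_{\eps}$ thus converge smoothly on $U$ to a K\"ahler form. On $V$ we have $\tr_{\omega_{\eps}}\kappa \ge 2n$, by the inequality of arithmetic and geometric means. Hence on $V \setminus D$,
\begin{equation}\label{barrier}
\tr_{\omega_{\eps}} dd^c(\psi - \varphi_{\eps}) = (1 + \eps)\tr_{\omega_{\eps}}\kappa - n \ge \tfrac12 \tr_{\omega_{\eps}}\kappa .
\end{equation}

By Lemma \ref{bog}(1) and \cite{UY}, for small $\eps$ there is a metric $h_{\eps}$ on $E$ which is Hermite--Einstein with respect to $\omega_{\eps}$. This means that $R_{\eps} := \frac{i}{2\pi}F_{h_{\eps}} - \lambda_{\eps}\omega_{\eps}\mathrm{id}$ is primitive for a constant $\lambda_{\eps}$. As $\deg E = 0$, we have $\lambda_{\eps} \to 0$. So, with $c_n > 0$ a dimensional constant,
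$$c_n \int_X |R_{\eps}|^2 \, \omega_{\eps}^n = -\int_X \tr(R_{\eps}^2) \wedge \omega_{\eps}^{n-2} \longrightarrow -2\ch_2(E) . A^{n-2} = 0 .$$
Thus the Chern connections are Yang--Mills, with curvature tending to zero in $L^2$. No bubbling can occur. By Uhlenbeck compactness (cf. \cite{Uh}, \cite{Na}), a subsequence converges smoothly on compact subsets of $U$, after unitary gauge transformations, to a unitary flat bundle $E_{\infty}$.

It remains to control $\iota$. Let $u_{\eps} := \log|\iota|^2$, for the metrics $h_{\eps}$ on $E$ and $\kappa$ on $\Omega^1_X$. Scale $h_{\eps}$ so that $\max_{X \setminus V} u_{\eps} = 0$. The curvature of $\Omega_X^1$ is bounded in terms of $\kappa$. So, away from the zeros of $\iota$,
$$\tr_{\omega_{\eps}} dd^c u_{\eps} \ge n\lambda_{\eps} - c_0\tr_{\omega_{\eps}}\kappa$$
with $c_0$ independent of $\eps$. By \eqref{barrier}, for a large $c'$ independent of $\eps$, the function $u_{\eps} + c'(\psi - \varphi_{\eps})$ is strictly subharmonic at all points of $V$ where it is finite. It tends to $-\infty$ along $D$. So its maximum over $X$ is attained on the compact set $X \setminus V \subset U$. As $\varphi_{\eps} \le 0$, we get $u_{\eps} \le c - c'\psi$ on $U$, with $c$ independent of $\eps$. By elliptic estimates, the gauge transforms of $\iota$ subconverge smoothly to a holomorphic map $\iota_{\infty}$. It satisfies the same bound, and $\max_{X \setminus V}|\iota_{\infty}| = 1$.
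\end{proof}

\begin{setup}{\bf Covers}\label{special}

Let $U' \to U$ be a connected finite \'etale cover. Let $f : X' \to X$ be a log resolution, isomorphic over $U'$, of the normalization of $X$ in $U'$. Then $X'$ is a good model for the pulled back action, with $D' = f^{-1}(D)_{\rm red}$. Indeed, $f^*\kappa$ minus a suitable small effective exceptional divisor is ample, and cycles in $D'$ map to cycles in $D$. The ramification divisor lies in $D'$, so $\deg K_{X'} = 0$. Thus $X'$ satisfies our standing hypotheses. We call such an $X'$ a {\it cover} of $X$.

By Lemma \ref{ss}(2) and \eqref{deg}, no rank one subsheaf of any $\Omega^p_{X'}$ has positive Iitaka dimension. Hence $X'$ is special in the sense of Campana \cite[Theorem 2.27]{Ca}. We use two properties of special projective manifolds. Their Albanese map is surjective with connected fibres \cite[Proposition 5.3]{Ca}. Every linear representation of their fundamental group has virtually abelian image (\cite[Theorem 7.8]{Ca}; see also \cite{CCE}).
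\end{setup}

\begin{proposition}\label{cover}
Some cover $X'$ of $X$ has $H^0(X', \Omega^1_{X'}) \ne 0$.
\end{proposition}

We prove the proposition. Let $\rho$ be the monodromy representation of $E_{\infty}$.

\begin{claim}\label{locmon}
The monodromy of $\rho$ around each $D_j$ has finite order.
\end{claim}

\begin{proof}
Cut $X$ by $n-2$ general members of $|H|$, with $H$ as in \eqref{neg}. We get a surface with smooth connected curves $C_j \subset D_j$. Consider the normal circle bundle of $C_j$, over the complement of the crossing points. Its fibre $\gamma_j$ is central in its fundamental group. In its first homology group we have Mumford's relation \cite{Mu}
$$C_j^2 \, \gamma_j + \sum\nolimits_p \gamma_p = 0 ,$$
where $p$ runs over the crossing points on $C_j$ and $\gamma_p$ is a loop around the other branch at $p$.

Let $v$ be a pair consisting of an index $j$ and an eigenvalue $e^{2\pi i a_v}$ of $\rho(\gamma_j)$. The eigenspace is a local system on the circle bundle, of rank $r_v$ say. Evaluating its determinant on the relation gives
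$$r_v C_j^2 \, a_v + \sum\nolimits_{v'} n_{vv'} \, a_{v'} \in \Z .$$
Here $v'$ has an index $k \ne j$, and $n_{vv'} \ge 0$ is the sum, over $p \in C_j \cap C_k$, of the dimensions of the joint eigenspaces. For fixed $k$, these numbers add up to $r_v \, C_j . C_k$. So the integer matrix of this system has non-negative off-diagonal entries, and it sends the positive vector $(b_j)_v$ to the negative vector $(r_v \, B . C_j)_v$. After scaling the columns it is strictly diagonally dominant, hence invertible. Thus all $a_v$ are rational. Since $\rho$ is unitary, the claim follows.
\end{proof}

We return to Proposition \ref{cover}. By Selberg's lemma, there is a cover $X'$ such that $\rho(\pi_1(U'))$ is torsion free. The monodromy around a component of $D'$ is a product of commuting elements of finite order, by Claim \ref{locmon}, and so it is trivial. Thus $\rho$ descends to $\pi_1(X')$, and by \ref{special} it has virtually abelian image. If this image is infinite, a finite \'etale cover of $X'$ has positive first Betti number, and we are done.

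Otherwise the image is trivial. To ease the notation, write $X$ for $X'$. Then $\iota_{\infty}$ gives a holomorphic $1$-form $\eta \ne 0$ on $U$, which is meromorphic on $X$ by the bound in Lemma \ref{flat}. Let $P = \sum p_jD_j$, with $p_j \in \Z$, be the smallest divisor such that $\eta$ is a section of $\Omega_X^1(\log D)(P)$. Put $t := \max p_j/b_j$.

Suppose that $t > 0$, the maximum being attained at $j = 1$. Let $S \subseteq D_1$ be the surface cut out by $n-3$ general members of $|H|$. By \eqref{neg}, $-B|_S$ is big. The divisor $tB - P$ is effective and does not contain $D_1$, so $-P|_S$ is big too. By the minimality of $p_1$, the form $\eta$ induces a nonzero map from $\OO_{D_1}(-P)$ to the middle term of
$$0 \to \Omega^1_{D_1}(\log (D - D_1)) \to \Omega^1_X(\log D)|_{D_1} \to \OO_{D_1} \to 0 .$$
Its projection to $\OO_{D_1}$ vanishes, as $-P|_S$ is big. For general $S$ we thus get a nonzero map from the big line bundle $\OO_S(-P)$ to $\Omega_S^1(\log (D - D_1))$. This contradicts the Bogomolov--Sommese theorem \cite[Corollary 6.9]{EV}.

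Hence $\eta$ has at most logarithmic poles. Its residues $r_j$ are constants with $\sum r_j D_j \equiv 0$. They vanish, because $(D_i . D_j . H^{n-2})$ is negative definite. So $\eta$ is holomorphic, and Proposition \ref{cover} is proved.

\begin{lemma}\label{fibre}
Let $X'$ be a cover of $X$, and let $\Phi$ be a general fibre of its Albanese map. Suppose that $k := \dim \Phi > 0$. Then, by restriction, a finite-index subgroup of $G$ acts numerically on $\Phi$. This action satisfies the hypotheses of Theorem $\ref{ThB}$, and $K_{\Phi} . A^{k-1} = 0$.
\end{lemma}

\begin{proof}
Let $Y$ be the terminal model of $X'$ given by Lemma \ref{bound}. It has rational singularities, so its Albanese map is a morphism. By \ref{conv}, we may take $\Phi$ to be a general fibre in $Y$. Then $\Phi$ is normal and $K_{\Phi} = K_Y|_{\Phi}$.

Fix $L \in \LL$, and let $r$ be the Cartier index of $K_Y$. By Koll\'ar's effective base point freeness \cite{Ko}, there is an integer $e = e(n)$ such that $M_g := er(K_Y + m_1 \, gL)$ is free for all $g \in G$. By \cite{EKL} it defines a birational morphism onto its image. By \eqref{orbit}, these images have bounded degree, so they belong to one family of finite type.

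In such a family, the general Albanese fibres of resolutions have images of bounded degree. Indeed, after stratifying the base and making finite base changes, there are a simultaneous resolution and a relative Albanese map compatible with base change. One then applies generic flatness and noetherian induction. Thus $M_g^k . \Phi$ is bounded.

Write $K_Y + m_1 \, gL$ as the sum of the nef classes $K_Y + m_0 \, gL$ and $n \, gL$, and expand. We find that $(gL)^k . \Phi$ and $K_{\Phi} . (gL)^{k-1}$ are bounded on $G$, for each $L \in \LL$. So the $G$-orbits of the polynomials $x^k . \Phi$ and $K_{\Phi} . x^{k-1}$ are bounded. They consist of polynomials with integer values on $\Lambda$, hence are finite. Therefore a finite-index subgroup fixes both polynomials. The classes in $C$ and the class $A$ remain big on $\Phi$. Distinct positive characters remain distinct on a finite-index subgroup, so (a) or (b) persists. Now apply Lemma \ref{ss}(1) to a resolution of $\Phi$.
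\end{proof}

\begin{setup}\label{PfB}
{\bf Proof of Theorem \ref{ThB}}
\end{setup}

We use induction on $n$; we have seen that the hypotheses cannot hold for $n \le 2$. Let $X$ be the model of Lemma \ref{good}, and let $f : X' \to X$ be the cover of Proposition \ref{cover}, of degree $d$. A very general Albanese fibre $\Phi \subset X'$ has dimension $k < n$.

If $k > 0$, Lemma \ref{fibre} and the induction hypothesis give a birational morphism from $\Phi$ onto a klt variety with torsion canonical class. Its exceptional divisors have $A$-degree zero, so they lie in $D'$. Hence $K_{\Phi} + (1 - \eps)D'|_{\Phi}$ has non-negative Iitaka dimension for some rational $\eps \in (0,1)$. This is trivially true if $k = 0$. For a klt pair fibred over an abelian variety, the log Kodaira dimension is at least that of the very general fibre \cite[Theorem 1.1]{CP}. So $K_{X'} + (1 - \eps)D'$ is $\Q$-linearly equivalent to an effective divisor. Since $f_*(K_{X'} + D') \sim d(K_X + D)$ and $f_*D' \ge D$, we obtain
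$$K_X + (1 - \eps/d)D \sim_{\Q} \Gamma \ge 0 .$$
As $\deg \Gamma = 0$, the divisor $\Gamma$ is supported in $D$.

For small $\delta > 0$ there is a big klt boundary $\Delta \equiv (1 - \eps/d)D + \delta B + \delta\kappa$. The class $K_X + \Delta \equiv \Gamma + \delta A$ is big. By \cite[Theorem 1.2]{BCHM} it has a log canonical model $\pi : X \dashrightarrow Y$. Thus $(Y, \Delta_Y)$ is klt and $M := K_Y + \Delta_Y$ is ample. On a common resolution, with maps $p$ to $X$ and $q$ to $Y$, we have $p^*(\Gamma + \delta A) \equiv q^*M + N$, where $N \ge 0$ is $q$-exceptional. Put
$$N' := p^*\Gamma - N \equiv q^*M - \delta \, p^*A .$$
Then $-N'$ is $q$-nef and $q_*N' \ge 0$, so $0 \le N' \le p^*\Gamma$ by the negativity lemma. It follows that $M^n \ge (\delta A)^n$ and $q^*M . (\delta \, p^*A)^{n-1} = (\delta A)^n$. So the Khovanskii--Teissier inequality for these two nef and big classes is an equality. By \cite[Theorem D]{BFJ} they are proportional, and thus $q^*M \equiv \delta \, p^*A$.

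By the rigidity lemma, $\pi$ is a morphism, and $\delta A = \pi^*M$. Curves meeting $U$ have positive $A$-degree, so $\pi$ is an isomorphism on $U$. Since the model is good, $\dim \pi(D) \le n-3$. Hence $Y$ is smooth in codimension two, $K_Y \sim_{\Q} 0$, $Y$ is klt, and $c_2(Y) . M^{n-2} = 0$ by Lemma \ref{good}. By \cite[Theorem A]{CGG}, a compact K\"ahler space with these properties, for a K\"ahler class $M$, is the quotient of a complex torus $T$ by a finite group acting freely in codimension two. As $Y$ is projective, so is $T$. This proves Theorem \ref{ThB}.

\begin{setup}
{\bf Proof of Theorem \ref{ThC}}
\end{setup}

Let $\sigma_1, \dots, \sigma_m$ be the real embeddings of $k$, and $\alpha_i$ the corresponding conjugates of $\alpha$. After multiplying $\alpha$ by a positive integer, the map $x \mapsto \sum \sigma_i(x)\alpha_i$ lifts to a homomorphism $\Lambda := \OO_k \to \operatorname{Pic}(X)$. Let $C \subset \Lambda \otimes \R = \R^m$ be the positive orthant. By hypothesis, $(\sum x_i\alpha_i)^n$ is a positive multiple of $(x_1 \cdots x_m)^{n/m}$. So the totally positive units act numerically, with eigenvectors $\alpha_i$ and characters $\sigma_i$. By Dirichlet's unit theorem, all relations among the $\sigma_i$ are powers of $\sigma_1 \cdots \sigma_m = 1$. As $m \ge 3$, Theorem \ref{ThB}(a) applies and proves Theorem \ref{ThC}.

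\medskip
In the next lemma, the use of a nilpotent supplement follows \cite{Z14}, and the treatment of unipotent elements follows \cite{DHZ}.

\begin{lemma}\label{eigen}
Let $G \le \GL(W)$ be a solvable Z-connected group of numerical symmetries. Then $r(G) \le n-1$. If $r(G) = n-1$, then $G$ has eigenvectors $\alpha_1, \dots, \alpha_n$ with $\alpha_1 \cdots \alpha_n > 0$, and up to scalars the only linear relation among their weights is $\sum \log\chi_i = 0$.
\end{lemma}

\begin{proof}
Let $C$ be the interior of the nef cone of $W$. It defines a numerical action, and all eigenvectors are non-null. Let $G_u \lhd G$ be the subgroup of unipotent elements. The group $G$ is polycyclic, $G_u$ is nilpotent and $G/G_u$ is abelian. So there is a nilpotent subgroup $G_1$ with $G_uG_1$ of finite index in $G$ (cf. \cite[Chapter 3, Theorem 3]{Se}). We may take $G_1$ to be Z-connected. Restriction to $G_1$ preserves the linear relations among the weights.

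By nilpotency, $W = \bigoplus_w W_w$, where $W_w$ is $G_1$-stable and has the single weight $w$. Since determinants are $\pm 1$, the weights add up to zero, counted with multiplicities. So their convex hull has dimension $r(G)$, and has at least $r(G) + 1$ vertices. For a vertex $w$, choose $g \in G_1$ with $w(g) > w'(g)$ for all other weights $w'$. For general $x \in C$, a limit point of $g^kx/\|g^kx\|$ is a nonzero element of $W_w \cap \overline{C}$. A solvable Z-connected group preserving a nonzero closed strictly convex cone has a common eigenvector in it \cite[Theorem 1.1]{KOZ}. So $G_1$ has an eigenvector of weight $w$. Lemma \ref{mono} now gives $r(G) + 1 \le n$.

Suppose that $r(G) = n-1$. Then there are exactly $n$ vertices $w_1, \dots, w_n$. By Lemma \ref{mono}, every eigenvector of $G_1$ has one of these weights, and $\sum w_i = 0$. This is their only relation.

Let $W_1 \ne 0$ be minimal among the $G$-stable rational subspaces spanned by nef classes. Suppose that $u \in G_u$ acts non-trivially on $W_1$, and let $l \ge 1$ be maximal with $(u-1)^lW_1 \ne 0$. On $W_1$, the operator $(u-1)^l$ is the limit of $l! \, u^k/k^l$. So its image is rational and spanned by nef classes. The sum of these images over all such $u$ is $G$-stable. It is a proper subspace of $W_1$, as $G_u$ is unipotent. This contradicts the minimality of $W_1$.

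Hence $G$ acts on $W_1$ through an abelian group. As above, every vertex of the weight polytope of $W_1$ is the weight of an eigenvector of $G$, and so is some $w_i$. This polytope contains $0$, so all $w_i$ occur. We conclude by Lemma \ref{mono}.
\end{proof}

\begin{setup}\label{PfA}
{\bf Proof of Theorem \ref{ThA}}
\end{setup}

Take the $\alpha_i$ of Lemma \ref{eigen}. Since $n \ge 3$, the characters $\chi_a\chi_b$ with $a \le b$ are non-trivial and pairwise distinct. Theorem \ref{ThB}(a) and Lemma \ref{ss}(1) give the inequality, the sufficient condition for equality, the converse, and, in case of equality, the morphism $\pi : X \to T/F$. We may assume that $F$ contains no non-trivial translation. It remains to prove (2) and the assertions on $F$.

Each $\alpha_i$, and hence $W'$, has degree zero on the curves contracted by $\pi$. As $T/F$ has rational singularities, $W' \subseteq \pi^*N^1(T/F)$. We regard $W'$ as a subspace of $N^1(T)$, that is, as a space of Hermitian matrices, on which $x^n$ is a multiple of $\det x$. By Lemma \ref{mono}, $\alpha_i^2$ is null. So in suitable coordinates on $\C^n$, $\alpha_i$ is the matrix unit $e_{ii}$, and $A$ is the identity matrix. The linear parts of $F$ fix all $\alpha_i$, so they are diagonal.

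\begin{claim}\label{diag}
Each $g \in G$ acts on $W'$ as $x \mapsto {}^t\bar{u} \, x \, u$, for an invertible diagonal matrix $u \in \End(T) \otimes \R$.
\end{claim}

\begin{proof}
The space $W' \otimes \C$ is spanned by the conjugates of the $\alpha_i$ under $\Aut(\C)$. Such a conjugate $x$ is a common eigenvector of $G$, with a complex character $\chi$. It has square zero in $H^4(T, \C)$, so it is a matrix of rank one.

If $x_{ii} \ne 0$, then $x \prod_{l \ne i}\alpha_l \ne 0$, so $\chi = \chi_i$. Hence the off-diagonal part $y$ of $x$ also transforms by $\chi$. For $a \ne b$, the number $y \, \bar{y} \prod_{l \ne a, b}\alpha_l$, where $\bar y$ is the conjugate class, is a nonzero multiple of $|y_{ab}|^2 + |y_{ba}|^2$. So $y_{ab} \ne 0$ implies $|\chi|^2 = \chi_a\chi_b$. As the characters $\chi_a\chi_b$ with $a \le b$ are distinct and $x$ has rank one, $x$ is a multiple of a single matrix unit. Thus $W' \otimes \C$ is spanned by the $e_{ii}$ and by the $e_{ab}$, $e_{ba}$, where $ab$ runs over the edges of a graph on $\{1, \dots, n\}$.

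Write $g \, e_{ab} = c_{ab}\sqrt{\chi_a(g)\chi_b(g)} \, e_{ab}$, so that $c_{ba} = \overline{c_{ab}}$. Since $g$ preserves the determinant, the product of the $c_{ab}$ along every cycle of the graph is $1$, cycles of length two included. So $c_{ab} = \bar{\zeta}_a\zeta_b$ with $|\zeta_a| = 1$, and we may take $\zeta_a = 1$ at isolated vertices. Put $u := \sum \zeta_a\sqrt{\chi_a(g)} \, e_{aa}$; it induces $g$.

For $x \in N^1(T)$, the operator $A^{-1}x$ belongs to $\End(T) \otimes \R$. So this real algebra contains $W'$. For an edge $ab$ and $z \in \C$, it also contains $e_{aa}(ze_{ab} + \bar{z}e_{ba})(e_{ab} + e_{ba}) = ze_{aa}$. Hence it contains $u$.
\end{proof}

By Claim \ref{diag}, $G \, | \, W'$ is abelian, and the image of $N(G)$ in it is bounded and discrete, hence finite. So $G \, | \, W'$ is virtually $\Z^{\oplus n-1}$. Let $\mathbf{U}$ be the algebraic group over $\Q$ of units of $\End(T) \otimes \Q$ which preserve $W'$. Its image in $\GL(W')$ contains $G \, | \, W'$, which preserves a lattice. A surjective homomorphism of algebraic groups over $\Q$ maps arithmetic subgroups to arithmetic subgroups \cite[\S 8]{Bo}. So every $g$ in a finite-index subgroup of $G$ acts on $W'$ as some unit $u$ of $\End(T)$. This $u$ multiplies $\alpha_i$ by $\chi_i(g)$, so it is diagonal, with $|u_{ii}|^2 = \chi_i(g)$. It follows that
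\begin{equation}\label{axes}
\text{no abelian subvariety $0 \ne S \subsetneq T$ is tangent to a coordinate subspace $\C^I$.}
\end{equation}
Otherwise all these $u$ would restrict to automorphisms of $S$, giving $\prod_{i \in I}\chi_i = 1$, against Lemma \ref{eigen}.

By \eqref{axes}, the linear part of a non-trivial element of $F$ has no eigenvalue $1$. So such an element has a finite non-empty fixed set, and the first diagonal entry embeds $F$ in $\C^*$. Thus $F$ is cyclic. Take a fixed point of a generator as the origin. Then $F$ is diagonal and commutes with the units $u$. This proves Theorem \ref{ThA}.

\begin{setup}
{\bf Proof of Corollary \ref{CorA}}
\end{setup}

Automorphisms preserve $K_X$, so Theorem \ref{ThA} gives $\pi : X \to Y := T/F$. For $g \in G$, the classes $A$ and $g^*A$ vanish on the same curves, so $\pi$ is equivariant. The universal cover of the smooth locus of $Y$ is the complement of a discrete set in $\C^n$. By Hartogs' theorem, $g$ lifts to an automorphism of $\C^n$. This lift normalizes the deck group, and hence its lattice of translations. So an extension $\widetilde{G}$ of $G$ by $F$ acts on $T$. Its linear parts are diagonal, with $|u_{ii}|^2 = \chi_i$.

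Call a subvariety of $T$ {\it periodic} if a finite-index subgroup of $\widetilde{G}$ preserves it. Since the $\chi_i$ are distinct, \eqref{axes} shows that $0$ and $T$ are the only abelian subvarieties preserved by the linear parts of such a subgroup. So a periodic subvariety $Z \ne T$ has finite stabilizer in $T$. It is therefore of general type \cite[Theorem 10.9]{Ue}, and $\Aut(Z)$ is finite. An element with all $\chi_i \ne 1$ then has a power which fixes $Z$ pointwise, while it has only finitely many fixed points. Thus $Z$ is a point. In particular, $\pi$ is an isomorphism over the complement of a finite set.

The linear parts of the lifts of $N(G)$ are unitary and preserve a lattice, so they form a finite group. Suppose that $N(G)$ is infinite. Then the translations in $\widetilde{G}$ form an infinite normal subgroup, which by the above is Zariski-dense in $T$. So $\widetilde{G}$ preserves no finite non-empty set. Hence $F$ is trivial and $\pi$ is an isomorphism. This gives Theorem \ref{ThZ}(1).

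If $F$ is non-trivial, a finite-index subgroup of $\widetilde{G}$ fixes a fixed point of $F$, and so embeds in $\GL_{2n}(\Z)$. It has a torsion free subgroup of finite index, which maps injectively to $G$. This is the required lifting.

Finally, assume (i) and (ii). Then $K_X$ is nef and $K_X . A^{n-1} = 0$, so $K_X \equiv 0$. By the negativity lemma, $K_X = \pi^*K_Y$. Hence the isolated singularities of $Y$ are canonical, and (iii) shows that $\pi$ is an isomorphism. This proves Corollary \ref{CorA}.

\end{document}
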